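\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Multiple Harmonic Sums:\\
A Direct Proof of the Generalized Wolstenholme Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We give a short proof of Zhao's generalization of
Wolstenholme's Theorem to homogeneous multiple harmonic sums. It consists of
two substitutions in the defining sum, with no reduction to power sums and no
induction on the length. It handles strict and weak inequalities together and
needs fewer hypotheses on the prime. We also determine exactly when the
congruence fails for the strict sums, and record brief proofs of Zhao's
formulas in lengths 2 and 3.

\section{Introduction}
Truncating the series of a multiple zeta value, with strict or with weak
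inequalities between the indices, produces the \emph{multiple harmonic sums}
\begin{align*}
H(s_1,\dots,s_l;n)&=\sum_{1\le k_1<\dots<k_l\le n}k_1^{-s_1}\cdots k_l^{-s_l},\\
S(s_1,\dots,s_l;n)&=\sum_{1\le k_1\le\dots\le k_l\le n}k_1^{-s_1}\cdots k_l^{-s_l}
\end{align*}
of length $l$ and weight $s_1+\dots+s_l$. If all the exponents equal $s$ we
write $\{s\}^l$ for their list and call the sums \emph{homogeneous}. In this
note $n=p-1$ for an odd prime $p$, and congruences are taken in the ring of
rational numbers with denominator prime to $p$. The Bernoulli numbers $B_a$
are normalized so that $B_1=-1/2$.

\subsection{Wolstenholme's Theorem}
The subject starts from the following result of 1862.

\begin{thm}[Wolstenholme]
If $p\ge5$ is a prime then $H(1;p-1)\equiv0\pmod{p^2}$.
\end{thm}

More generally, for $p\ge s+3$ the power sum $H(s;p-1)$ is divisible by $p$,
and by $p^2$ when $s$ is odd. This was known to Glaisher; see
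Me\v{s}trovi\'c's survey \cite[\S4]{Me} for its history.

\subsection{Homogeneous multiple harmonic sums}
The main theorem of \cite{Z} extends this to every length.

\begin{thm}[{Zhao \cite[Thms.~1.5 and 2.14]{Z}}]\label{thm:zhao}
Given positive integers $s$ and $l$, suppose that the prime $p\ge l+2$
satisfies $p-1\nmid ls$ and $p-1\nmid ks+1$ for $1\le k\le l$. (Every prime
$p\ge ls+3$ does.) Then $H(\{s\}^l;p-1)$ and $S(\{s\}^l;p-1)$ are divisible
by $p$, and by $p^2$ when $ls$ is odd.
\end{thm}

The proofs known to us go through length 1. One first proves the congruences
for power sums, most quickly by the substitutions $k\mapsto gk$ and
$k\mapsto p-k$. One then expresses $l!\,H(\{s\}^l;p-1)$ in the power sums
$H(ks;p-1)$, by Newton's identities or by a sum over partitions, examines each
product that occurs, and divides by $l!$. A further identity is used for $S$.
This is Zhao's route. A reduction to power sums also underlies Hoffman's proof
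modulo $p$ \cite[Thms.~4.1, 4.3, 4.4]{Ho} and the refinements to higher powers
of $p$ by Zhou and Cai \cite{ZC} and, for $s=1$, by Levaillant \cite{Le}.

We show that everything after the first step can be omitted, because the two
substitutions work on the multiple sum itself. The conditions $p\ge l+2$ and
$p-1\nmid ks+1$ for $k<l$ serve only the reduction to power sums, and they
disappear with it.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime and let $s,l\ge1$ be integers.
\begin{enumerate}
\item If $p-1\nmid ls$, then
$H(\{s\}^l;p-1)\equiv S(\{s\}^l;p-1)\equiv0\pmod p$.
\item If $ls$ is odd and $p-1\nmid ls+1$, then
$H(\{s\}^l;p-1)\equiv S(\{s\}^l;p-1)\equiv0\pmod{p^2}$.
\end{enumerate}
\end{thm}

This contains Thm.~\ref{thm:zhao}. Its entire proof is in \S\ref{sec:proof}
and quotes nothing but the existence of a primitive root. In
\S\ref{sec:sharp} we settle the remaining cases for $H$.

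Neither substitution is new. Multiplication by a primitive root is the
classical way to treat power sums modulo $p$. Its use for symmetric functions
of $1,\dots,p-1$, which is the substance of part 1, is due as far as we recall
to Hensel (see \cite[Ch.~III]{Di}); for related work see Pierce \cite{Pi} and
Leonetti and Marino \cite{LM}. The reflection $k\mapsto p-k$ is also
classical. Zhao applies it modulo $p^2$ in lengths 1, 2 and 3
\cite[Lemma~2.2, Thm.~3.2, \S3.5]{Z}, and Rosen \cite[\S2]{Ro} uses it in all
lengths when $s=1$. Our contribution is the observation that, for every $s$
and $l$, the error term of the reflection is again a symmetric sum, so that
the primitive root disposes of it without its being evaluated.

\subsection{Non-homogeneous multiple harmonic sums}
Zhao also evaluates modulo $p$ the sums of length 2 and the sums of length 3
and odd weight \cite[Thms.~1.7 and 1.8]{Z}, using generating series in several
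variables. Hoffman \cite[Thms.~6.1 and 6.2]{Ho} gave easier proofs for
$p>w+1$, where $w$ is the weight. As a supplement, \S\ref{sec:nonhom} proves
both results for all odd primes. The method there is Hoffman's, except that a
one-line computation replaces his use of the antipode of quasi-symmetric
functions.

\section{Generalizations of Wolstenholme's Theorem}

\subsection{Homogeneous sums of arbitrary length}\label{sec:proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Let $K$ run over the $l$-element subsets of $\{1,\dots,p-1\}$ in the case of
$H$, and over the $l$-element multisets in the case of $S$. Counting elements
with multiplicity, put
\[
U=\sum_K\ \prod_{k\in K}\frac1{k^{s}},\qquad
V=\sum_K\Big(\prod_{k\in K}\frac1{k^{s}}\Big)\sum_{k\in K}\frac1k .
\]
Then $U$ is the sum in the theorem. A permutation of $\{1,\dots,p-1\}$
permutes the $K$'s, so substituting it for $k$ changes neither $U$ nor $V$.

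First substitute $k\mapsto gk\bmod p$, where $g$ is a primitive root. This
gives
\[
U\equiv g^{-ls}\,U,\qquad V\equiv g^{-ls-1}\,V\pmod p.
\]
Hence $p\mid U$ if $p-1\nmid ls$, which is part 1, and $p\mid V$ if
$p-1\nmid ls+1$.

Next let $ls$ be odd and substitute $k\mapsto p-k$. Since
$(p-k)^{-1}\equiv-k^{-1}(1+p/k)\pmod{p^2}$, we get
\begin{equation}\label{equ:reflect}
U\equiv-\sum_K\ \prod_{k\in K}\frac1{k^s}\Big(1+\frac{sp}{k}\Big)
\equiv-U-spV\pmod{p^2}.
\end{equation}
If $p-1\nmid ls+1$ then $p\mid V$, so $p^2\mid 2U$. As $p$ is odd, this is
part 2.
\end{proof}

\begin{rem}
The theorem applies even when the congruence fails for some of the power sums.
For $p=5$ and $s=l=3$, a case excluded from Thm.~\ref{thm:zhao}, the sum
$H(3;4)=2035/1728$ is not divisible by $25$, whereas $H(3,3,3;4)=25/3456$ is.
\end{rem}

\subsection{The exceptional primes}\label{sec:sharp}
The sum $H(\{s\}^l;p-1)$ is empty for $l\ge p$. For smaller $l$ the cases not
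covered by Thm.~\ref{thm:main} are as follows.

\begin{prop}
Let $p$ be an odd prime, $s\ge1$ and $1\le l\le p-1$.
\begin{enumerate}
\item If $p-1\mid ls$, then $H(\{s\}^l;p-1)\not\equiv0\pmod p$.
\item If $p-1\mid ls+1$, then $H(\{s\}^l;p-1)\equiv sp/2\pmod{p^2}$.
\end{enumerate}
Thus $p$ divides $H(\{s\}^l;p-1)$ if and only if $p-1\nmid ls$. For odd $ls$,
$p^2$ divides it if and only if $p-1\nmid ls+1$ or $p\mid s$.
\end{prop}

\begin{proof}
Write $p-1=de$ with $d=\gcd(s,p-1)$. The residues $k^{-s}$ run $d$ times
through the $e$-th roots of unity modulo $p$, so
\begin{equation}\label{equ:prod}
\prod_{k=1}^{p-1}(1-k^{-s}x)\equiv(1-x^e)^d\pmod p.
\end{equation}
If $p-1\mid ls$ then $e\mid l$, and the coefficient of $x^l$ gives
$H(\{s\}^l;p-1)\equiv\pm\binom d{l/e}\pmod p$. This is nonzero because
$l/e\le d<p$.

If $p-1\mid ls+1$ then $ls$ is odd and $d=1$. Take $U$ and $V$ as in
\S\ref{sec:proof}, summed over subsets. As $l-1$ is even, we have
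$V=\sum_{k=1}^{p-1}k^{-s-1}c_k$, where $c_k$ is the coefficient of $x^{l-1}$
in $\prod_{j\ne k}(1-j^{-s}x)$. By \eqref{equ:prod} this product is congruent
to $(1-x^{p-1})/(1-k^{-s}x)$, so $c_k\equiv k^{-s(l-1)}\pmod p$. Therefore
$V\equiv\sum_k k^{-ls-1}\equiv-1\pmod p$, and \eqref{equ:reflect} becomes
$2U\equiv sp\pmod{p^2}$.
\end{proof}

\section{Non-homogeneous sums}\label{sec:nonhom}
In this section congruences are modulo the odd prime $p$, indices lie between
$1$ and $p-1$, and the argument $p-1$ is suppressed. We allow arbitrary
integer exponents. By Fermat's theorem they matter only modulo $p-1$, so we
state the results for reduced exponents. The same fact and the case $l=1$ of
Thm.~\ref{thm:main} give
\begin{equation}\label{equ:power}
H(a)\equiv-1\quad\text{if }p-1\mid a,\qquad H(a)\equiv0\quad\text{otherwise}.
\end{equation}

\subsection{Sums of length 2}

\begin{thm}[{\cite[Thm.~1.7]{Z}}]\label{thm:two}
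For $1\le m,n\le p-2$,
\[
H(m,n)\equiv
\begin{cases}
\displaystyle\frac{(-1)^n}{m+n}\binom{m+n}{m}B_{p-m-n}&\text{if }m+n\le p,\\[2mm]
0&\text{if }m+n>p.
\end{cases}
\]
\end{thm}

\begin{proof}
Bernoulli's formula \cite[Ch.~15, \S1]{IR} states that for $r,j\ge1$
\[
\sum_{i=1}^{j-1}i^r=\frac1{r+1}\sum_{a=0}^r\binom{r+1}aB_a\,j^{r+1-a}.
\]
Its case $j=1$ shows recursively that $B_0,\dots,B_{p-2}$ are $p$-integral.
Take $r=p-1-m$, multiply by $j^{-n}$ and sum over $j$:
\[
H(m,n)\equiv-\frac1m\sum_{a=0}^{p-1-m}\binom{p-m}aB_a\,H(m+n+a-p).
\]
Here $|m+n+a-p|<p-1$. By \eqref{equ:power} only the term $a=p-m-n$ can
contribute, and it is present exactly when $m+n\le p$. Its contribution is
$B_{p-m-n}$ times
\[
\frac1m\binom{p-m}n\equiv\frac{(-1)^n}m\binom{m+n-1}n
=\frac{(-1)^n}{m+n}\binom{m+n}m.\qedhere
\]
\end{proof}

\subsection{Sums of length 3 and odd weight}

\begin{thm}[{\cite[Thm.~1.8]{Z}}]
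Let $1\le l,m,n\le p-2$ with $w=l+m+n$ odd. Put $w'=w-p+1$ if $p<w<2p$ and
$w'=w$ otherwise, and set
\[
I(l,m,n)=
\begin{cases}
0&\text{if $w\ge2p$, or if $l+m<p<w<2p-1$},\\
1/(2n)&\text{if $w=p$ or $w=2p-1$},\\
\displaystyle(-1)^{n+1}\binom{w'}n\frac{B_{p-w'}}{2w'}&\text{otherwise}.
\end{cases}
\]
Then $H(l,m,n)\equiv I(l,m,n)-I(n,m,l)$.
\end{thm}

\begin{proof}
Because $H(l)\equiv H(n)\equiv0$, we may pass to complementary ranges:
\[
S(l,m,n)=\sum_j\frac1{j^m}\sum_{i\le j}\frac1{i^l}\sum_{k\ge j}\frac1{k^n}
\equiv\sum_j\frac1{j^m}\sum_{i>j}\frac1{i^l}\sum_{k<j}\frac1{k^n}=H(n,m,l).
\]
The left side equals $H(l,m,n)+H(l+m,n)+H(l,m+n)+H(w)$. Since $w$ is odd,
$H(w)\equiv0$, and the substitution $k\mapsto p-k$ gives
$H(n,m,l)\equiv-H(l,m,n)$ and $H(l,m+n)\equiv-H(n+m,l)$. Hence
\[
2H(l,m,n)\equiv H(n+m,l)-H(l+m,n).
\]
It remains to check that $I(l,m,n)\equiv-\frac12H(l+m,n)$. For $l+m\ne p-1$
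this is Thm.~\ref{thm:two}, applied to $(l+m,n)$ if $l+m<p-1$ and to
$(l+m-p+1,n)$ if $l+m\ge p$. When that pair has weight $p$, use
$\frac1p\binom pn\equiv(-1)^{n-1}/n$. For $l+m=p-1$ we have
$H(l+m,n)\equiv H(n-1)-H(n)$. By \eqref{equ:power} this is $-1$ if $n=1$,
that is $w=p$, and $0$ otherwise, as required.
\end{proof}

\end{document}
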